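\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A sharp criterion for the Smoluchowski-Kramers limit of Langevin equations with memory and state-dependent friction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the zero-mass limit exists for a generalized Langevin equation with state-dependent friction, in any dimension. The memory kernel is completely monotone and singular at the origin, the noise obeys the fluctuation-dissipation relation, and there is no instantaneous friction. Let $\Phi(s)/s$ be the Laplace transform of the kernel. If $\int_1^\infty\Phi^{-2}ds<\infty$, the position converges in law for every nondegenerate smooth coupling to the bath, and the limit satisfies a local Stokes-Einstein relation. If the integral diverges, this conclusion is false for every coupling which is not a Jacobian matrix: either there is no limit, or part of the friction disappears. For the kernel $t^{-\alpha}$ the transition occurs at $\alpha=1/2$. The limit is a component of a reversible Markov process with an explicit Dirichlet form, and its noise-induced drift does not depend on the kernel. The proof uses resolvent convergence and a multiscale correction of the position. We discuss applications to subdiffusion in inhomogeneous viscoelastic media.
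\end{abstract}

\section{Introduction}

Given $V:\R^d\to\R$ and $b:\R^d\to\R^{n\times d}$, consider the generalized Langevin equation (GLE)
\begin{equation}\label{gle}
m\ddot x^m_t=-\nabla V(x^m_t)-b^*(x^m_t)\int_0^tK(t-s)\,b(x^m_s)\dot x^m_s\,ds+b^*(x^m_t)\eta_t .
\end{equation}
Here $^*$ is transposition, $K$ is the memory kernel, and $\eta$ is a centered stationary Gaussian noise in $\R^n$ with $E[\eta_t\eta_s^*]=K(|t-s|)I$. The same $K$ and $b$ enter the friction and the noise, which is the fluctuation-dissipation relation with $k_BT=1$. We call $b$ the \emph{coupling} and $\gamma=b^*b$ the \emph{friction matrix}. Equations with position-dependent memory arise from Hamiltonian heat baths \cite{Z,LW} and from coarse-graining of molecular systems \cite{VM}. Power-law kernels are the standard model of subdiffusion in viscoelastic media and in proteins \cite{MW,Kou}.

When the noise is white and the friction is instantaneous, the theorem of Hottovy, McDaniel, Volpe and Wehr \cite{HMVW} identifies the limit $m\to0$ as the It\^o equation
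\begin{equation}\label{classical}
dx_t=\left[-\gamma^{-1}\nabla V+\nabla\cdot\gamma^{-1}\right](x_t)\,dt+\sqrt2\,(\gamma^{-1}b^*)(x_t)\,dW_t .
\end{equation}
The term $\nabla\cdot\gamma^{-1}$ is the \emph{noise-induced drift}, observed experimentally in \cite{Volpe}. It is pointed out in \cite{HMVW} that a correlated thermal noise must be accompanied by a friction with memory, and the resulting non-Markovian problem is left open. We settle it here, at uniform temperature, for completely monotone kernels.

The answer depends on one integral. Theorem~\ref{thm1} says that if
\begin{equation}\label{crit}
\int_1^\infty\frac{ds}{\Phi(s)^2}<\infty,\qquad\text{where}\quad \Phi(s)=s\int_0^\infty e^{-st}K(t)\,dt,
\end{equation}
then $x^m$ converges in law to a continuous process $x$. In equilibrium, for all $f\in C_c^\infty(\R^d)$, the limit satisfies
\begin{equation}\label{SE}
\lim_{\nu\to\infty}\Phi(\nu)\int_0^\infty\nu e^{-\nu t}\,E|f(x_t)-f(x_0)|^2\,dt=2\int\nabla f\cdot\gamma^{-1}\nabla f\;e^{-V}dx .
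\end{equation}
This is a local form of the generalized Stokes-Einstein relation of microrheology \cite{MW}. It says that the mobility of the limit at $x$ is $\gamma^{-1}(x)$.

Theorem~\ref{thm2} says that (\ref{crit}) is also necessary, for \emph{every} coupling which is not a Jacobian matrix. For example, take $b=\sqrt{\gamma(x)}\,I$ with a nonconstant scalar friction, $d\ge2$ and $K(t)=t^{-\alpha}$. Then the small-mass limit exists if and only if $\alpha>1/2$. Theorem~\ref{thm3} treats Jacobian couplings, for which this threshold is absent, and describes what happens below the threshold for analytic couplings.

The small-mass limit without memory goes back to Smoluchowski and Kramers, and was made rigorous for constant friction in \cite{Nelson,Freidlin}. The state-dependent theory of \cite{HMVW} has been extended to unbounded coefficients \cite{HHV} and to wave equations \cite{CX}, and rederived in equilibrium by hypocoercivity \cite{Blassel}. For the GLE with state-dependent coefficients, the closest results are those of Lim and Wehr \cite{LW} and of Lim, Wehr and Lewenstein \cite{LWL}. They concern kernels with a finite-dimensional Markovian representation, and the infinite-dimensional case is deferred in \cite{LWL}. Nguyen \cite{Nguyen} treats bounded kernels with power-law tails and constant coupling. In all three works, either an instantaneous friction is present or a memory time tends to zero with the mass. Neither happens here. For the singular kernel $t^{-\alpha}$ and constant coupling, the overdamped equation was obtained by a scaling argument and studied in \cite{LLL}. We know of no earlier limit theorem for such kernels with state-dependent friction.

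The value $\alpha=1/2$ corresponds to the Hurst index $1/4$, at which the L\'evy area of fractional Brownian motion diverges \cite{CQ}. Hairer \cite{Hairer} showed that, at and below this index, suitably attenuated equations driven by fractional noise diffuse along Lie brackets. A related mechanism is at work in Theorem~\ref{thm2}. However, (\ref{gle}) is not an equation driven by a given rough signal, because the particle acts back on the bath, and our proofs do not use rough paths. We use the standard Markovian embedding of the GLE \cite{Kupferman,OP} and the forward-backward martingale decomposition \cite{LZ}. We also use the principle that a large antisymmetric drift restricts a Dirichlet form to the first integrals of the drift (see e.g.\ \cite{BHN}). The new steps are the construction of such first integrals under (\ref{crit}) (Lemma~\ref{corrector}) and the obstruction to them when (\ref{crit}) fails (Lemma~\ref{bracket}).

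In Section~\ref{sec:SK} we state and prove Theorems~\ref{thm1} and~\ref{thm2}. Section~\ref{sec:1D} concerns Jacobian couplings, which include all one-dimensional systems. Section~\ref{sec:ex} contains applications. In Section~\ref{sec:eq} we write the limit as an equation and identify its noise-induced drift.

\section{Smoluchowski-Kramers approximation with memory}\label{sec:SK}

\begin{assumption}\label{A1}
The coupling $b$ is smooth, $b$ and its first derivatives are bounded, and $\gamma(x)\ge c_\gamma I$ for a constant $c_\gamma>0$.
\end{assumption}

We write $b_i$ for the $i$th column of $b$, and put $b^+=\gamma^{-1}b^*$, so that $b^+b=I$. The \emph{curvature} of $b$ is the family of vectors $\Omega_{ij}=\partial_ib_j-\partial_jb_i\in\R^n$. We call $b$ \emph{Jacobian} if its curvature vanishes, that is, if $b_i=\partial_ig$ for some $g:\R^d\to\R^n$.

\begin{assumption}\label{A2}
The potential is smooth, $V(x)\to\infty$ as $|x|\to\infty$, $|\nabla V|\le C(1+|V|)$, and $\int e^{-V}dx=1$.
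\end{assumption}

\begin{assumption}\label{A3}
$K(t)=\int e^{-\lambda t}\mu(d\lambda)$ for a measure $\mu$ on $(0,\infty)$ of infinite total mass with $\int(1+\lambda)^{-1}\mu(d\lambda)<\infty$.
\end{assumption}

Thus $K$ is completely monotone and locally integrable, and $K(0+)=\infty$. We have
\[
\Phi(s)=\int\frac{s}{s+\lambda}\,\mu(d\lambda),
\]
so $\Phi$ increases continuously to infinity and $\Phi(s)/s$ decreases.

\begin{remark}
The singularity of $K$ is needed. If $K(0+)<\infty$, rescaling time by $\sqrt m$ in (\ref{gle}) gives in the limit an undamped motion of amplitude of order one. Then $x^m$ has no continuous limit.
\end{remark}

Equation (\ref{gle}) is solved path by path. The process $H_t=\int_0^t\eta_sds$ is Gaussian and continuous, and $p=m\dot x-b^*(x)H$ satisfies
\[
\dot p=-\nabla V(x)-(\dot x\cdot\nabla b^*)(x)H-b^*(x)\,K*(b\dot x).
\]
On $[0,T]$, the derivative of $e=|p|^2/2m+V(x)$ is bounded by $C(1+\sup_{s\le t}|e_s|)$, with $C$ depending on $m$, $\sup|H|$ and $\|K\|_{L^1(0,T)}$. By Gronwall's inequality the solution is global and unique, and it depends continuously on the initial data and on $(H,K)\in C[0,T]\times L^1(0,T)$.

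We take $x_0^m$, $\sqrt m\,\dot x^m_0$ and $\eta$ independent, with $\sqrt m\,\dot x^m_0$ standard normal. The position $x_0^m$ has an arbitrary density $\rho e^{-V}$, independent of $m$. The case $\rho=1$ is called \emph{equilibrium}. Convergence in law refers to $C([0,\infty);\R^d)$ with locally uniform convergence. The semigroup $P_t$ in the next statement is defined in Section~\ref{sec:form}.

\begin{theorem}\label{thm1}
Suppose Assumptions \ref{A1}--\ref{A3} and (\ref{crit}) hold. Then $x^m$ converges in law as $m\to0$. In equilibrium the limit $x$ is the stationary process with
\begin{equation}\label{fdd}
E\prod_{j=0}^kf_j(x_{t_j})=\la f_0,P_{t_1}f_1P_{t_2-t_1}f_2\cdots P_{t_k-t_{k-1}}f_k\ra
\end{equation}
for bounded $f_j$ and $0=t_0<\dots<t_k$. It satisfies (\ref{SE}) and, for $p\ge2$ and $t\le1$,
\begin{equation}\label{moment}
\|x_t-x_0\|_p\le C_p\,\Phi(1/t)^{-1/2}.
\end{equation}
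For general $\rho$, the limit law is the equilibrium law weighted by $\rho(x_0)$.
\end{theorem}

\begin{theorem}\label{thm2}
Suppose Assumptions \ref{A1}--\ref{A3} hold, (\ref{crit}) fails, and $b$ is not Jacobian. In equilibrium, no limit in law of $x^m$ along a sequence $m\to0$ satisfies (\ref{SE}). If $n=d$, no such limit exists.
\end{theorem}

For every $m$, the law of $x^m$ is its equilibrium law weighted by $\rho(x_0)$. The function $\rho$ can be approximated in $L^1(e^{-V}dx)$ by bounded continuous functions, so convergence in equilibrium implies convergence for every $\rho$. From now on we work in equilibrium.

\subsection{The limiting semigroup}\label{sec:form}

For functions of $\lambda$ put $|h|_0^2=\int|h|^2d\mu$ and $|h|_\pm^2=\int\lambda^{\pm1}|h|^2d\mu$. The state of the bath is an $\R^n$-valued white noise $z$ with intensity $\mu$. That is, the vectors $z(h)$, $|h|_0<\infty$, are centered and jointly Gaussian, with $E[z(h)z(h')^*]=I\int hh'd\mu$. Let $\pi$ be the joint law of $z$ and an independent $x$ with density $e^{-V}$. We write $\la\cdot,\cdot\ra$, $\|\cdot\|$ and $^\dagger$ for the scalar product, norm and adjoint in $L^2(\pi)$.

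A \emph{test function} is $\chi=\chi_0(x,z(h_1),\dots,z(h_k))$, where $\chi_0$ is smooth, vanishes for $x$ outside a compact set, and has polynomial growth together with its derivatives. Its derivative in the bath variables is $D_\lambda\chi=\sum_jh_j(\lambda)\nabla_j\chi_0\in\R^n$, and we put $D_h=\int h(\lambda)D_\lambda\,\mu(d\lambda)$. Let $\cW$ be the space of $f\in L^2(\pi)$ with a weak derivative $Df$ of finite energy
\[
\cE(f)=\int\lambda\,\|D_\lambda f\|^2\,\mu(d\lambda).
\]
Weak derivative means that
\begin{equation}\label{ibp}
\la D_hf,\chi\ra=\la f,z(h)\chi-D_h\chi\ra
\end{equation}
for all test functions $\chi$ and all bounded $h$ with compact support in $(0,\infty)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{Dh}
\|D_hf\|\le|h|_-\,\cE(f)^{1/2}.
\end{equation}
Hence $D_hf$ is defined whenever $|h|_-<\infty$, and (\ref{ibp}) holds whenever $|h|_0+|h|_-<\infty$.

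A displacement $dx$ of the particle shifts every mode of the bath by $-b(x)dx$. It is generated by
\[
B_i=\partial_i-b_i(x)\cdot D_1 ,
\]
where $1$ is the constant function. Since $|1|_0=\infty$, this must be interpreted. More generally, for smooth $\xi:\R^d\to\R^d$ and $\omega:\R^d\to\R^n$, consider the \emph{field} $X=(\xi,\omega)$, standing for $\xi\cdot\nabla_x-\omega\cdot D_1$. For $|h|_0<\infty$, the operator $X_h=\xi\cdot\nabla_x-\omega\cdot D_h$ preserves test functions, and so does its adjoint
\[
X_h^\dagger\chi=-\dv(\xi\chi)+(\xi\cdot\nabla V)\chi-\omega\cdot\big(z(h)\chi-D_h\chi\big).
\]
For $f\in\cW$ define
\begin{equation}\label{weakX}
\la Xf,\chi\ra=\la f,X_h^\dagger\chi\ra-\la\omega\cdot D_{1-h}f,\chi\ra,
\end{equation}
where $h$ is any function with $|h|_0+|1-h|_-<\infty$. By (\ref{ibp}) the choice of $h$ does not matter. We will use the indicator $1_R$ of $(0,R]$, and the function $r_\nu=\nu/(\nu+\lambda)$, for which
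\begin{equation}\label{rnu}
|r_\nu|_0^2+\nu|1-r_\nu|_-^2=|r_\nu|_0^2+\nu^{-1}|r_\nu|_+^2=\Phi(\nu).
\end{equation}

The limiting Dirichlet form is $\cE$ on the domain
\[
\cD=\{f\in\cW:\ B_1f=\dots=B_df=0\}.
\]
This is a Hilbert space for the norm $(\|f\|^2+\cE(f))^{1/2}$. For $\nu>0$ and $F\in L^2(\pi)$, let $R_\nu F$ be the unique $f\in\cD$ such that
\begin{equation}\label{res}
\nu\la f,\phi\ra+\cE(f,\phi)=\la F,\phi\ra\qquad\text{for all }\phi\in\cD.
\end{equation}
Then
\begin{equation}\label{q}
q_\nu(F):=\la F,F-\nu R_\nu F\ra=\min_{\phi\in\cD}\left\{\|F-\phi\|^2+\nu^{-1}\cE(\phi)\right\}.
\end{equation}
When $\cD$ is dense in $L^2(\pi)$, the operators $R_\nu$ form the resolvent of a self-adjoint contraction semigroup. This semigroup is $P_t$. Density will be proved in Lemma~\ref{tight}.

\subsection{Reduction to finitely many modes}

For an integer $N\ge1$, divide $(0,N]$ into intervals $I=(\lambda_I,\lambda_I+2^{-N}]$ and discard those with $\mu(I)=0$. Put $z_I=\mu(I)^{-1/2}z(\mathbf 1_I)$ and $\lambda^N=\sum_I\lambda_I\mathbf 1_I$. Then $\lambda^N\le\lambda$, and $\lambda^N\to\lambda$ $\mu$-almost everywhere. A \emph{step function} is a finite linear combination of indicators of bounded dyadic intervals. With $\eps=\sqrt m$, let $Y_t=(x_t,u_t,(z_{I,t})_I)$ solve
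\begin{equation}\label{embed}
\left\{\begin{array}{rcl}
dx&=&\eps^{-1}u\,dt,\\
du&=&\eps^{-1}\big[b^*(x)\sum_I\mu(I)^{1/2}z_I-\nabla V(x)\big]\,dt,\\
dz_I&=&-\lambda_Iz_I\,dt-\eps^{-1}\mu(I)^{1/2}b(x)u\,dt+\sqrt{2\lambda_I}\,dW_I,
\end{array}\right.
\end{equation}
where the $W_I$ are independent Wiener processes in $\R^n$. We enlarge $\pi$ by an independent standard normal vector $u$, keeping the same notation for norms and adjoints. The generator of (\ref{embed}) is $\cL=S+\eps^{-1}A$, where
\[
S=\sum_I\lambda_I(\Delta_{z_I}-z_I\cdot\nabla_{z_I}),\qquad
A=\sum_i\left(\partial_{u_i}^\dagger B_{i,1_N}-B_{i,1_N}^\dagger\partial_{u_i}\right),\qquad\partial_{u_i}^\dagger=u_i-\partial_{u_i}.
\]
The operator $A$ is a divergence-free vector field which preserves the energy $U=V+|u|^2/2+\sum_I|z_I|^2/2$. Thus the Gibbs measure, proportional to $e^{-U}$, is invariant. We start $Y$ from this measure, which is the marginal of $\pi$. The time-reversed process then has generator $S-\eps^{-1}A$.

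Solving the equations for $z_I$ shows that the position $x^{m,N}$ in (\ref{embed}) satisfies (\ref{gle}) with the kernel $K_N(t)=\sum_I\mu(I)e^{-\lambda_It}$. We have $K_N(t)\le e^tK(t)$ and $K_N\to K$ pointwise, hence in $L^1_{\rm loc}$. The integrated noises $H^N$ are Gaussian, their covariances converge, and $E|H^N_t-H^N_s|^2\le C_T|t-s|$ on $[0,T]$. So $H^N\to H$ in law. By continuous dependence, $x^{m,N}\to x^m$ in law as $N\to\infty$, for each fixed $m$.

Choose $N(m)\to\infty$ so fast that
\begin{equation}\label{Nm}
|1-1_{N(m)}|_-\le m
\end{equation}
and the laws of $x^m$ and $x^{m,N(m)}$ are within Prokhorov distance $m$. The two families have the same limits in law, and one is tight as $m\to0$ if and only if the other is. Denote by $Y^m$, $P_t^m$ and $R^m_\nu$ the process (\ref{embed}) with $N=N(m)$, its semigroup and its resolvent. We extend these operators to $L^2(\pi)$ by first taking the conditional expectation given $(x,u,(z_I)_I)$.

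\begin{lemma}\label{finite}
(i) $C_c^\infty$ is a core for the generator of (\ref{embed}) in $L^2$.

(ii) For every smooth function $G$ of $x$ and $(z_I)_I$, and every $p\ge2$,
\[
\|G(Y_t)-G(Y_0)\|_p\le C_p\sqrt t\,\big\||DG|_+\big\|_p+C_p\,t\,\eps^{-1}\sum_i\|B_iG\|_p ,
\]
with $C_p$ independent of $m$ and $N$.
\end{lemma}

\begin{proof}
(i) It suffices to show that $(1-\cL)C_c^\infty$ is dense. Let $\psi\in L^2$ be orthogonal to it, so that $(1-S+\eps^{-1}A)\psi=0$ in distributions. Let $\psi_\delta$ be its mollifications. The second-order part of $S$ has constant coefficients, so Friedrichs' commutator lemma gives $(1-S+\eps^{-1}A)\psi_\delta\to0$ in $L^2_{\rm loc}$. Let $\theta_R=\theta(U/R)$, where $\theta\in C_c^\infty(\R)$ equals one near zero. Pair with $\theta_R^2\psi_\delta$, use $A\theta_R=0$, and let $\delta\to0$. This gives
\[
\|\theta_R\psi\|^2\le\Big\la\psi^2,\sum_I\lambda_I|\nabla_{z_I}\theta_R|^2\Big\ra\le CR^{-1}\|\psi\|^2 .
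\]
Letting $R\to\infty$, we get $\psi=0$.

(ii) Apply It\^o's formula to $Y$ and to its time reversal on $[0,t]$, and subtract. The integrals of $SG$ cancel, leaving
\[
2\,[G(Y_t)-G(Y_0)]=M_t-\hat M_t+2\eps^{-1}\int_0^t\sum_i(u_iB_iG)(Y_s)\,ds .
\]
Here $M$ and $\hat M$ are forward and backward local martingales, each with quadratic variation at most $2\int_0^t|DG|_+^2(Y_s)\,ds$. The claim follows from the Burkholder-Davis-Gundy inequality and stationarity.
\end{proof}

\subsection{Convergence of resolvents}

The next lemma holds whether or not (\ref{crit}) is satisfied.

\begin{lemma}\label{resolvent}
Let $\nu>0$ and let $F\in L^2(\pi)$ be independent of $u$. Then $R_\nu^mF\to R_\nu F$ in $L^2(\pi)$ as $m\to0$.
\end{lemma}

\begin{proof}
Write $N=N(m)$ and $f_m=R_\nu^mF$. For $w\in C_c^\infty$ we have $-\la\cL w,w\ra=\|\sqrt{\lambda^N}Dw\|^2$, the norm being that of $L^2(\pi\otimes\mu)$. By Lemma~\ref{finite}(i), the map $w\mapsto\sqrt{\lambda^N}Dw$ extends continuously to the domain of $\cL$. Denoting by $g_m$ the image of $f_m$, we have
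\begin{equation}\label{energy}
\nu\|f_m\|^2+\|g_m\|^2=\la F,f_m\ra .
\end{equation}
The identities for $f_m$ used below extend from $C_c^\infty$ in the same way.

Along a subsequence, $f_m\to f$ and $g_m\to g$ weakly. Passing to the limit in (\ref{ibp}) shows that $f\in\cW$, with $u$ as a parameter, and that $g=\sqrt\lambda Df$. Moreover, $(1_N-1_1)/\sqrt{\lambda^N}$ converges to $(1-1_1)/\sqrt\lambda$ in $L^2(\mu)$, so that
\begin{equation}\label{tail}
D_{1_N-1_1}f_m\to D_{1-1_1}f\quad\text{weakly}.
\end{equation}

\emph{Step 1: $f$ belongs to $\cD$.} Let $\chi$ be a test function built on step functions, depending also polynomially on $u$. Pair the equation $(\nu-\cL)f_m=F$ with $\eps\chi$. Every term except the one containing $A$ is $O(\eps)$. Therefore
\[
\sum_i\la B_{i,1_N}f_m,\partial_{u_i}\chi\ra-\sum_i\la f_m,\partial_{u_i}^\dagger B_i\chi\ra\to0 ,
\]
where the first pairing is understood as in (\ref{weakX}), with $h=1_1$ and with $1_N-h$ in place of $1-h$. By (\ref{tail}),
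\begin{equation}\label{Af}
\sum_i\la B_if,\partial_{u_i}\chi\ra=\sum_i\la f,\partial_{u_i}^\dagger B_i\chi\ra .
\end{equation}
For an integer $R$, let $k_R=1_R/\mu((0,R])$. Then $\int k_Rd\mu=1$, and $|k_R|_0\to0$ as $R\to\infty$ because $\mu$ has infinite mass. Replace $\chi$ in (\ref{Af}) by $\chi_R=\chi\,(b^+z(k_R))_l$. Since $b^+b=I$,
\[
B_i\chi_R=-\delta_{il}\chi+z(k_R)\cdot B_i(\chi\, b^+_l),
\]
where $b_l^+$ is the $l$th row of $b^+$. The right-hand side of (\ref{Af}) thus tends to $-\la f,\partial_{u_l}^\dagger\chi\ra$. The left-hand side is $O(|k_R|_0)$, by (\ref{weakX}) with $h=1_1$. Hence $\la f,\partial_{u_l}^\dagger\chi\ra=0$ for all $l$ and $\chi$. Taking Hermite polynomials in $u$, we conclude that $f$ does not depend on $u$.

Now use (\ref{Af}) with $\chi=u_l\chi'(x,z)$. The right-hand side vanishes, so $\la B_lf,\chi'\ra=0$. Step functions are dense in $L^2(\mu)$, so this holds for all test functions $\chi'$. Thus $f\in\cD$.

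\emph{Step 2: $f=R_\nu F$.} Let $\phi\in\cD$ and $w\in C_c^\infty$. Since $\phi$ does not depend on $u$, formula (\ref{weakX}) with $h=1_N$ gives
\[
\la Aw,\phi\ra=-\sum_i\la B^\dagger_{i,1_N}\partial_{u_i}w,\phi\ra=-\la w,(bu)\cdot D_{1-1_N}\phi\ra .
\]
Consequently
\[
\nu\la f_m,\phi\ra+\la g_m,\sqrt{\lambda^N}D\phi\ra+\eps^{-1}\la f_m,(bu)\cdot D_{1-1_N}\phi\ra=\la R^m_\nu{}^{-1}f_m,\phi\ra ,
\]
where $R^m_\nu{}^{-1}f_m=(\nu-\cL)f_m$ is the conditional expectation of $F$, which tends to $F$ in $L^2$. The third term is $O(\eps)$ by (\ref{Dh}) and (\ref{Nm}). By dominated convergence, $\sqrt{\lambda^N}D\phi\to\sqrt\lambda D\phi$ strongly. In the limit we obtain (\ref{res}). Hence $f=R_\nu F$, and the whole family converges weakly.

Finally, by (\ref{energy}) and (\ref{res}),
\[
\nu\|f_m\|^2+\|g_m\|^2\to\la F,f\ra=\nu\|f\|^2+\|g\|^2 .
\]
Weak convergence together with convergence of norms is strong convergence.
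\end{proof}

In particular, if $F$ is a bounded function of $x$ and finitely many $z(h)$, with $h$ step functions, then
\begin{equation}\label{msd}
\lim_{m\to0}\int_0^\infty\nu e^{-\nu t}E|F(Y^m_t)-F(Y^m_0)|^2dt=2q_\nu(F).
\end{equation}
So for every subsequential limit of $x^m$, the integral in (\ref{SE}) equals $2q_\nu(f)$.

\begin{lemma}\label{tight}
If $x^m$ is tight as $m\to0$, then $\cD$ is dense in $L^2(\pi)$, and $x^m$ converges in law to the process given by (\ref{fdd}).
\end{lemma}

\begin{proof}
For a step function $h$, the function $G=z(h)-z(k_R)\int h\,d\mu$ satisfies $B_iG=0$. By Lemma~\ref{finite}(ii), for small $m$,
\[
\|z_t(h)-z_0(h)\|_2\le C|k_R|_0+C_R\sqrt t .
\]
Let $F$ be a bounded Lipschitz function of $x$ and finitely many such $z(h)$. The last estimate and tightness show that the limit in (\ref{msd}) tends to zero as $\nu\to\infty$. By (\ref{q}), $F$ lies in the closure of $\cD$. Such $F$ are dense, so $\cD$ is dense.

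By the Trotter-Kato theorem \cite[Chapter 1, Theorem 6.1]{EK}, strong convergence of the resolvents of contraction semigroups to the resolvent of a strongly continuous semigroup implies strong convergence of the semigroups. Thus $P_t^mF\to P_tF$ for all $F\in L^2(\pi)$ independent of $u$. The Markov property of $Y^m$ now gives convergence of the finite-dimensional distributions to (\ref{fdd}).
\end{proof}

\subsection{Correction of the position}

Lemma~\ref{finite}(ii) gives no uniform bound for $G=x$, because $B_ix\ne0$. We therefore correct $x$ by a function of the bath, on all scales simultaneously. Fix $\nu\ge1$ and define
\[
\Lambda_0=\nu,\qquad\Phi(\Lambda_k)=2^k\Phi(\nu),\qquad\ell_k=\Phi(\Lambda_k)^{-1/2}=2^{-k/2}\ell_0,\qquad a_k=\Lambda_k\ell_k^2 .
\]
Heuristically, $\ell_k$ is the distance traveled in time $1/\Lambda_k$, and $a_k$ is the diffusivity on that scale. Since $\Phi(s)/s$ decreases, $a_k$ increases and $\Lambda_{k+1}\ge2\Lambda_k$. Comparing $\Phi$ with its values at the ends of $[\Lambda_k,\Lambda_{k+1}]$, we find
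\begin{equation}\label{Q}
\frac14\int_\nu^\infty\Phi^{-2}ds\;\le\; Q_\nu:=\sum_{k\ge0}a_k\ell_k^2\;\le\;6\int_\nu^\infty\Phi^{-2}ds .
\end{equation}
The functions $h_k=r_{\Lambda_k}/\Phi(\Lambda_k)$ satisfy
\begin{equation}\label{hk}
h_k\ge0,\qquad\int h_k\,d\mu=1,\qquad h_k\le2\ell_k^2,\qquad\lambda h_k\le2a_k ,
\end{equation}
even without the factors $2$. Average $h_k$ over each interval $I$, set it to zero beyond $N$, and normalize its integral to one. The resulting step function $h_k^N$ satisfies (\ref{hk}) for all large $N$.

\begin{lemma}\label{corrector}
Let $h_0,\dots,h_J$ satisfy (\ref{hk}). There is a smooth $\R^d$-valued function $\Xi$ of $x,z(h_0),\dots,z(h_J)$ such that, for $p\ge2$,
\[
\|\Xi-x-b^+(x)z(h_0)\|_p\le C_p\ell_0^2,\qquad
\big\||D\Xi-h_0b^+(x)|_+\big\|_p\le C_pQ_\nu^{1/2},\qquad
\|B_i\Xi\|_p\le C_p\ell_J .
\]
The constants do not depend on $\nu$, $J$ or the $h_k$.
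\end{lemma}

\begin{proof}
For $w\in\R^n$, let $T_w$ be the time-one flow of the vector field $y\mapsto b^+(y)w$. As $b^+$ is bounded with bounded derivative, we have $|T_wy-y|\le C|w|$, $|\partial_yT_w|\le e^{C|w|}$ and
\begin{equation}\label{flow}
|T_wy-y-b^+(y)w|\le C|w|^2,\qquad|\partial_yT_w-I|+|\partial_wT_w-b^+(y)|\le C|w|e^{C|w|}.
\end{equation}
Put $w_k=z(h_k)$ for $k\le J$ and $w_{J+1}=0$. Define
\[
y_{J+1}=x,\qquad y_k=T_{w_k-w_{k+1}}\,y_{k+1},\qquad\Xi=y_0 .
\]
Thus $\Xi$ solves $dy=b^+(y)\,dw$ along the polygon with vertices $0,w_J,\dots,w_0$.

Let $\Sigma=\sum_k|w_k|$. By (\ref{hk}), $|h_k|_0^2\le2\ell_k^2$. Since the $w_k$ are Gaussian and $\sum_k\ell_k\le C\ell_0\le C$,
\[
\|w_k\|_p\le C_p\ell_k,\qquad\|\Sigma\|_p\le C_p\ell_0,\qquad\|e^{C\Sigma}\|_p\le C_p ,
\]
the last bound by Jensen's inequality. Also $|y_k-x|\le C\Sigma$ and $|\partial y_0/\partial y_k|\le e^{C\Sigma}$. Summing the first inequality in (\ref{flow}) over the steps gives $|\Xi-x-b^+(x)w_0|\le C\Sigma^2$. This proves the first estimate.

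The operator $B_i$ shifts all of $w_0,\dots,w_J$ by the same vector, because $\int h_kd\mu=1$. It therefore acts only on the innermost flow:
\[
B_i\Xi=\frac{\partial y_0}{\partial y_J}\Big[\partial_{x_i}T_{w_J}(x)-\partial_wT_{w_J}(x)\,b_i(x)\Big].
\]
By (\ref{flow}) and $b^+b=I$, this is $O(|w_J|e^{C\Sigma})$. This proves the third estimate.

For the second, (\ref{flow}) gives $|\partial_{w_0}\Xi-b^+(x)|\le C\Sigma e^{C\Sigma}$. For $k\ge1$ the variable $w_k$ enters two consecutive flows with opposite signs, and the leading terms cancel. Indeed, with $s_k=|w_{k-1}|+|w_k|+|w_{k+1}|$,
\[
\partial_{w_k}y_{k-1}=b^+(y_{k+1})-b^+(y_k)+O(s_ke^{Cs_k})=O(s_ke^{Cs_k}).
\]
Hence $D\Xi-h_0b^+(x)=\sum_{k=0}^Jh_kZ_k$, with random matrices $Z_k$ satisfying $\|Z_k\|_p\le C_p\ell_k$. By (\ref{hk}), $\int\lambda h_jh_kd\mu\le2a_j$. Therefore
\[
\big\||D\Xi-h_0b^+|_+\big\|_p^2\le4\sum_{j\le k}a_j\|Z_j\|_p\|Z_k\|_p\le C_p\sum_{j\le k}a_j\ell_j\ell_k\le C_pQ_\nu .\qedhere
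\]
\end{proof}

The next lemma bounds the mobility from below. It is used in both theorems.

\begin{lemma}\label{lower}
Suppose the field $X=(\xi,\omega)$ has compact support and $X\phi=0$ for all $\phi\in\cD$. Then, for $f\in C_c^\infty(\R^d)$,
\[
\Big(\int\xi\cdot\nabla f\,e^{-V}dx\Big)^2\le q_\nu(f)\left(\|\dv\xi-\xi\cdot\nabla V\|^2+\Phi(\nu)\|\omega\|^2\right).
\]
\end{lemma}

\begin{proof}
Let $\psi=\xi\cdot\nabla V-\dv\xi-\omega\cdot z(r_\nu)$. Then $\la f,\psi\ra=\int\xi\cdot\nabla f\,e^{-V}dx$ and
\[
\|\psi\|^2=\|\dv\xi-\xi\cdot\nabla V\|^2+|r_\nu|_0^2\|\omega\|^2 .
\]
Apply (\ref{weakX}) to $\phi\in\cD$, with $h=r_\nu$ and with $\chi(x)$ equal to one on the support of $X$. This gives $\la\phi,\psi\ra=\la\omega\cdot D_{1-r_\nu}\phi,1\ra$. By (\ref{Dh}),
\[
|\la f,\psi\ra|\le\|f-\phi\|\,\|\psi\|+\|\omega\|\,|1-r_\nu|_-\,\cE(\phi)^{1/2}.
\]
Now use the Cauchy-Schwarz inequality, (\ref{rnu}) and (\ref{q}).
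\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $t\le1$ and $\nu=1/t$. Apply Lemma~\ref{finite}(ii) to the function $\Xi$ built from $h_0^N,\dots,h_J^N$, with $N$ large. Since $|h_0^N|_+^2\le2a_0$, Lemma~\ref{corrector} gives
\[
\|x^{m,N}_t-x^{m,N}_0\|_p\le C_p\left(\ell_0+\sqrt{t(a_0+Q_\nu)}+t\eps^{-1}\ell_J\right).
\]
Keeping $m$ fixed, let $N\to\infty$, using Fatou's lemma, and then let $J\to\infty$. The last term disappears. We have $ta_0=\ell_0^2$ and $t\le\Phi(1)\ell_0^2$, and $Q_\nu$ is bounded by (\ref{crit}) and (\ref{Q}). Thus $x^m$ satisfies (\ref{moment}), uniformly in $m$.

Since $\Phi$ increases, (\ref{crit}) implies $\Phi(s)\ge c\sqrt s$ for $s\ge1$. By stationarity and Kolmogorov's criterion, $x^m$ is tight. Lemma~\ref{tight} gives convergence and (\ref{fdd}), and (\ref{moment}) passes to the limit.

It remains to prove (\ref{SE}). Put $\mathcal M(f)=\int\nabla f\cdot\gamma^{-1}\nabla f\,e^{-V}dx$. We must show that $\Phi(\nu)q_\nu(f)\to\mathcal M(f)$. The field with $\xi=\gamma^{-1}\nabla f$ and $\omega=b\xi$ is $\sum_i\xi_iB_i$, and $\|\omega\|^2=\mathcal M(f)$. Lemma~\ref{lower} gives
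\begin{equation}\label{liminf}
\liminf_{\nu\to\infty}\Phi(\nu)q_\nu(f)\ge\mathcal M(f).
\end{equation}

For the upper bound, let $\phi_J=f(\Xi)$, with $\Xi$ built from $h_k=r_{\Lambda_k}/\Phi(\Lambda_k)$, $k\le J$. Compare it with $\phi^0=f+\nabla f\cdot b^+z(h_0)$. By (\ref{rnu}) and $b^+(b^+)^*=\gamma^{-1}$,
\[
\|\phi^0-f\|^2+\nu^{-1}\cE(\phi^0)=\mathcal M(f)/\Phi(\nu).
\]
By Lemma~\ref{corrector} and Taylor's formula, uniformly in $J$,
\[
\|\phi_J-\phi^0\|^2+\nu^{-1}\cE(\phi_J-\phi^0)\le C(\ell_0^4+Q_\nu/\nu)=o(1/\Phi(\nu))\qquad(\nu\to\infty).
\]
For fixed $\nu$, the sequence $\phi_J$ is bounded in $\cW$ and $\|B_i\phi_J\|\to0$. Any weak limit of it therefore lies in $\cD$ and obeys the same bound. Inserting this limit in (\ref{q}) gives $\limsup\Phi(\nu)q_\nu(f)\le\mathcal M(f)$.
\end{proof}

\subsection{Necessity of the criterion}

The bracket of the fields $X=(\xi,\omega)$ and $X'=(\xi',\omega')$ is
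\[
[X,X']=(\xi\cdot\nabla\xi'-\xi'\cdot\nabla\xi,\ \xi\cdot\nabla\omega'-\xi'\cdot\nabla\omega).
\]
A smooth function annihilated by two vector fields is annihilated by their bracket. For functions in $\cW$ this is not automatic, since $D_1$ cannot be applied twice. It does hold when (\ref{crit}) fails.

\begin{lemma}\label{bracket}
Suppose (\ref{crit}) fails. If $f\in\cW$ and $Xf=X'f=0$, then $[X,X']f=0$.
\end{lemma}

\begin{proof}
On test functions, $[X,X']_h^\dagger=X_h'^\dagger X_h^\dagger-X_h^\dagger X_h'^\dagger$. Applying (\ref{weakX}) to $X$ and to $X'$, we get
\[
\la f,[X,X']_h^\dagger\chi\ra=\la\omega'\cdot D_{1-h}f,X_h^\dagger\chi\ra-\la\omega\cdot D_{1-h}f,X_h'^\dagger\chi\ra .
\]
The norms of $X_h^\dagger\chi$ and $X_h'^\dagger\chi$ are at most $C_\chi(1+|h|_0)$. Hence
\[
|\la[X,X']f,\chi\ra|\le C_\chi(1+|h|_0)\,\|D_{1-h}f\| .
\]
Take the scales $\Lambda_k$ with $\nu=1$, and let $h=r_{\Lambda_k}$. By (\ref{rnu}), $|h|_0\le1/\ell_k$. So it suffices to prove that
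\[
\liminf_{k\to\infty}\ \ell_k^{-1}\|D_{1-r_{\Lambda_k}}f\|=0 .
\]

Otherwise there are $c>0$ and $k_0$ such that
\[
c\,\ell_k\le\int\frac{\lambda}{\Lambda_k+\lambda}\|D_\lambda f\|\,\mu(d\lambda)\qquad\text{for }k\ge k_0 .
\]
Multiply by $a_k\ell_k$, sum over $k_0\le k\le J$, and write $S_J=\sum_{k=k_0}^Ja_k\ell_k^2$. The Cauchy-Schwarz inequality gives
\[
c^2S_J^2\le\cE(f)\sum_{j,k=k_0}^Ja_j\ell_j\,a_k\ell_k\int\frac{\lambda\,\mu(d\lambda)}{(\Lambda_j+\lambda)(\Lambda_k+\lambda)} .
\]
The integral is at most $\Phi(\Lambda_k)/\Lambda_k=1/a_k$. So the double sum is at most $2\sum_{j\le k}a_j\ell_j\ell_k\le7S_J$. Hence $S_J\le7\cE(f)/c^2$ for all $J$. By (\ref{Q}) this implies (\ref{crit}), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The fields annihilating $\cD$ are closed under addition and multiplication by smooth functions of $x$. By Lemma~\ref{bracket} they are also closed under brackets. Since $[B_i,B_j]=(0,\Omega_{ij})$ and $[B_k,(0,\omega)]=(0,\partial_k\omega)$, for every multi-index $\kappa$
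\begin{equation}\label{vertical}
\partial^\kappa\Omega_{ij}\cdot D_1\phi=0\qquad\text{for all }\phi\in\cD .
\end{equation}

One of the vectors $\omega\in\{\Omega_{ij},\partial_k\Omega_{ij}\}$ has $b^*\omega\not\equiv0$. Indeed, otherwise
\[
\Omega_{ij}\cdot\partial_kb_l=\partial_k(\Omega_{ij}\cdot b_l)-\partial_k\Omega_{ij}\cdot b_l=0
\]
for all indices, so that $|\Omega_{ij}|^2=0$ and $b$ is Jacobian. Fix such an $\omega$. Choose $f\in C_c^\infty$ with $\nabla f=b^*\omega\ne0$ at some point, and put $\xi=\gamma^{-1}\nabla f$ and $\theta=\omega\cdot b\xi$. Then $\theta$ has compact support and is positive at that point.

For every $s$, the field $(\xi,b\xi-s\theta\omega)$ annihilates $\cD$. For small $s>0$,
\[
\|b\xi-s\theta\omega\|^2=\mathcal M(f)-2s\|\theta\|^2+O(s^2)<\mathcal M(f).
\]
Lemma~\ref{lower} gives $\liminf\Phi(\nu)q_\nu(f)>\mathcal M(f)$. By (\ref{msd}), every subsequential limit violates (\ref{SE}).

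Now let $n=d$, so that $b$ is invertible. The field $(\theta b^{-1}\omega,0)$ is the difference of the fields $(\theta b^{-1}\omega,\theta\omega)$ and $(0,\theta\omega)$, so it annihilates $\cD$. Moreover $\theta b^{-1}\omega\cdot\nabla f=\theta^2$, because $b^{-1}=\gamma^{-1}b^*$. By Lemma~\ref{lower}, $q_\nu(f)$ is bounded below by a positive constant independent of $\nu$. If $x^m$ had a continuous limit along a sequence, (\ref{msd}) would give $q_\nu(f)\to0$ as $\nu\to\infty$. So there is no such limit.
\end{proof}

\section{One dimension and Jacobian couplings}\label{sec:1D}

For $d=1$ every coupling is Jacobian. In any dimension, Jacobian couplings are those which come from an interaction energy between $g(x)$ and the bath, as in \cite{Z}. For a general coupling, let $\Pi$ be the orthogonal projection of $\R^n$ onto the subspace
\[
\{e\in\R^n:\ b^*(x)e\text{ is a gradient}\}.
\]
We call $b_0=\Pi b$ the \emph{Jacobian part} of $b$. Below the threshold, only this part exerts friction.

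\begin{theorem}\label{thm3}
Suppose Assumptions \ref{A1}--\ref{A3} hold and $\Phi(s)\ge cs^\beta$ for $s\ge1$, with some $c,\beta>0$.

(i) If $b_i=\partial_ig$, then $x^m$ converges in law, and the equilibrium limit is given by (\ref{fdd}). If $g$ is a proper embedding, in particular if $n=d=1$, the limit satisfies (\ref{SE}).

(ii) Suppose (\ref{crit}) fails and $b$ is real-analytic. If $b_0^*b_0$ is uniformly positive, then $x^m$ converges in law, to the same limit as the solution of (\ref{gle}) with $b_0$ in place of $b$. If $b_0=0$, then for all $t>0$ and $f\in C_c^\infty(\R^d)$,
\[
\int_0^tf(x^m_s)\,ds\to t\int fe^{-V}dx\qquad\text{in probability}.
\]
\end{theorem}

\begin{proof}
We first prove tightness whenever $b_0^*b_0$ is uniformly positive. This covers (i), where $b_0=b$. Write $\Pi b_i=\partial_ig$. The function $G=g(x)+\Pi z(h_0^N)$ satisfies $B_iG=0$. Lemma~\ref{finite}(ii), with $\nu=1/t$ and then $N\to\infty$, gives
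\[
\|g(x_t^m)-g(x_0^m)\|_p\le C_p\Phi(1/t)^{-1/2}\le C_pt^{\beta/2}.
\]
Thus $g(x^m)$ is tight. By Taylor's formula there are $c,r>0$ such that $|g(x)-g(x')|\ge c|x-x'|$ for $|x-x'|\le r$. The paths of $x^m$ are continuous. So, whenever the modulus of continuity of $g(x^m)$ is less than $cr$, that of $x^m$ is at most $1/c$ times as large. Hence $x^m$ is tight, and it converges by Lemma~\ref{tight}.

Suppose $g$ is a proper embedding. Using a tubular neighborhood, write $f=\tilde f\circ g$, where $\tilde f\in C_c^\infty(\R^n)$ and $\nabla\tilde f$ is tangent to $g(\R^d)$ along this manifold. Then $|\nabla\tilde f(g)|^2=\nabla f\cdot\gamma^{-1}\nabla f$. The function $\phi=\tilde f(g(x)+z(r_\nu)/\Phi(\nu))$ belongs to $\cD$. By (\ref{rnu}),
\[
\|\phi-f\|^2+\nu^{-1}\cE(\phi)=(\mathcal M(f)+o(1))/\Phi(\nu).
\]
The proof of (\ref{liminf}) did not use (\ref{crit}), so (\ref{SE}) follows.

In case (ii), analyticity implies that the vectors $\partial^\kappa\Omega_{ij}(x)$ span $\ker\Pi$ at every point $x$. By (\ref{vertical}) and a partition of unity, $e\cdot D_1\phi=0$ for all $e\in\ker\Pi$ and $\phi\in\cD$. So every $\phi\in\cD$ is annihilated by $\partial_i-\Pi b_i\cdot D_1$.

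Let $b_0^*b_0$ be uniformly positive. Let $\cD^0$ and $R^0_\nu$ be the domain and resolvent for the coupling $b_0$, on functions of $(x,\Pi z)$. Then $\cD^0\subset\cD$. For $\phi\in\cD$, the function $\phi^0=E[\phi\,|\,x,\Pi z]$ lies in $\cD^0$, and $\cE(f,\phi)=\cE(f,\phi^0)$ for $f\in\cD^0$. By (\ref{res}), $R_\nu=R_\nu^0$ on functions of $(x,\Pi z)$. The two semigroups therefore agree on such functions, and (\ref{fdd}) gives the same law for $b$ and $b_0$.

Finally, let $b_0=0$. Then the elements of $\cD$ do not depend on $x$, so $F=f-\int fe^{-V}dx$ has $R_1F=0$. Put $w=R_1^mF$, which tends to zero in $L^2$ by Lemma~\ref{resolvent}. We have
\[
\int_0^tF(Y_s^m)\,ds=\int_0^tw(Y_s^m)\,ds+w(Y^m_0)-w(Y^m_t)+M_t ,
\]
where $M$ is a martingale with $EM_t^2\le2t\la F,w\ra$ by (\ref{energy}). All terms on the right tend to zero in $L^2$.
\end{proof}

\section{Examples and applications}\label{sec:ex}

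\subsection{The fractional Langevin equation}

Let $K(t)=t^{-\alpha}/\Gamma(1-\alpha)$ with $0<\alpha<1$. Then $\Phi(s)=s^\alpha$, and (\ref{crit}) holds exactly when $\alpha>1/2$. In this range the limit has H\"older continuous paths of every order below $\alpha/2$, by (\ref{moment}). The function $t\mapsto E|f(x_t)-f(x_0)|^2$ is increasing, since $P_t$ is self-adjoint. Karamata's Tauberian theorem then turns (\ref{SE}) into
\[
E|f(x_t)-f(x_0)|^2\sim\frac{2t^\alpha}{\Gamma(1+\alpha)}\int\nabla f\cdot\gamma^{-1}\nabla f\;e^{-V}dx\qquad(t\to0).
\]
The limit is thus a subdiffusion with position-dependent mobility and with the Boltzmann distribution as its stationary law. For $n=d=1$ the same holds for all $\alpha\in(0,1)$, by Theorem~\ref{thm3}.

Among the idealized relaxation laws of polymer solutions \cite{DE}, the Zimm law $\alpha=2/3$ satisfies the criterion and the Rouse law $\alpha=1/2$ does not. At the borderline, the measure $\mu(d\lambda)=\lambda^{-1/2}\log^\beta(e+\lambda)\,d\lambda$ satisfies (\ref{crit}) if and only if $\beta>1/2$.

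\subsection{Scalar friction and diffusion gradients}

Let $d\ge2$ and $b=\sqrt{\gamma(x)}\,I$, with $\gamma$ scalar. This coupling is Jacobian only if $\gamma$ is constant. For any nonconstant $\gamma$, however small its variation, $x^m$ converges in equilibrium if and only if (\ref{crit}) holds.

Suppose also that $\gamma$ is analytic and is not a function of a single linear coordinate. Then $b_0=0$. For the fractional kernel with $\alpha\le1/2$, the particle therefore samples the entire Boltzmann distribution in an arbitrarily short time as $m\to0$.

The geometry of the experiment \cite{Volpe} suggests the coupling
\[
b=\operatorname{diag}\big(b_\parallel(x_3),\,b_\parallel(x_3),\,b_\perp(x_3)\big),
\]
where $x_3$ is the height. Take the entries bounded and uniformly positive, with $b_\parallel$ nonconstant. The one-dimensional model for the height has a small-mass limit for every $\alpha\in(0,1)$. The three-dimensional model has one only for $\alpha>1/2$.

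\subsection{Loss of friction}

Let $d=2$, $n=3$ and
\[
b^*(x)=\begin{pmatrix}1&0&0\\0&1&\sin x_1\end{pmatrix},\qquad\gamma(x)=\begin{pmatrix}1&0\\0&1+\sin^2x_1\end{pmatrix}.
\]
With the fractional kernel, $x^m$ converges for every $\alpha\in(0,1)$. For $\alpha>1/2$ the limit has mobility $\gamma^{-1}(x)$. For $\alpha\le1/2$, Theorem~\ref{thm3} shows that the limit is that of the system with constant friction $I$. The third component of the bath then has no effect on the limit.

\section{The limiting equation and the noise-induced drift}\label{sec:eq}

Suppose $x^m$ is tight, as in Theorem~\ref{thm1}. The proof of Lemma~\ref{tight} shows that the position and the bath variables $z(h)$, $h$ a step function, converge jointly in finite-dimensional distributions. The limit $(x_t,z_t)$ is the stationary reversible Markov process with semigroup $P_t$.

In (\ref{embed}), the total force of the bath, noise minus friction, is $b^*(x)z(1_N)$. Setting $m=0$ suggests that this force balances $\nabla V$. When the balance is multiplied by a function of the position, a correction appears.

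\begin{proposition}
For $\xi\in C_c^\infty(\R^d;\R^d)$ and every integer $R\ge1$,
\[
E\left|\int_0^t\Big[\xi(x_s)\cdot\big(b^*(x_s)z_s(1_R)-\nabla V(x_s)\big)+\dv\xi(x_s)\Big]ds\right|^2\le2t\,\|b\xi\|^2\int_{(R,\infty)}\frac{\mu(d\lambda)}{\lambda}.
\]
In particular, the time integral tends to zero in $L^2$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Call the integrand $\Psi(x_s,z_s)$. Apply (\ref{weakX}) to the field $(\xi,b\xi)$ with $h=1_R$. By (\ref{Dh}), for all $\phi\in\cD$,
\[
\la\Psi,\phi\ra^2\le\|b\xi\|^2\,|1-1_R|_-^2\,\cE(\phi).
\]
By the spectral theorem, $\int_0^\infty\la\Psi,P_s\Psi\ra\,ds\le\|b\xi\|^2|1-1_R|_-^2$. The left-hand side of the claim is $2\int_0^t(t-s)\la\Psi,P_s\Psi\ra\,ds$, and $\la\Psi,P_s\Psi\ra\ge0$. This is the estimate of Kipnis and Varadhan \cite{KV}.
\end{proof}

Taking for $\xi$ the rows of $\gamma^{-1}$, localized in space, we may write the result symbolically as
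\begin{equation}\label{limiteq}
b^+(x_t)\left[\int_0^tK(t-s)\,b(x_s)\,dx_s-\eta_t\right]=-\gamma^{-1}(x_t)\nabla V(x_t)+\nabla\cdot\gamma^{-1}(x_t).
\end{equation}
The left-hand side stands for the limit of $-b^+(x_t)z_t(1_R)$ as $R\to\infty$, after integration in time. With this interpretation of the singular product, the noise-induced drift is $\nabla\cdot\gamma^{-1}$ for every kernel. For instantaneous friction, (\ref{limiteq}) formally reduces to (\ref{classical}). We do not claim that (\ref{limiteq}) alone determines the process; the limit is characterized by (\ref{fdd}).

\section{Conclusion}

For completely monotone memory at uniform temperature, the validity of the Smoluchowski-Kramers approximation is decided by the integral $\int_1^\infty\Phi^{-2}ds$ and the curvature of the coupling. When the integral converges, the approximation holds for every coupling satisfying Assumption~\ref{A1}, with the expected mobility and noise-induced drift. When it diverges, the approximation fails for every coupling with nonzero curvature. The friction matrix alone therefore does not determine the overdamped dynamics of a strongly subdiffusive particle.

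In contrast with the memoryless theorem of \cite{HMVW}, our results use the fluctuation-dissipation relation and a conservative force, and give convergence in law for initial positions with a density. Pathwise convergence, nonconservative forces and temperature gradients remain open for the kernels considered here.

\begin{thebibliography}{99}

\bibitem{BHN} H. Berestycki, F. Hamel and N. Nadirashvili, Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena, Commun. Math. Phys. 253 (2005), 451--480.

\bibitem{Blassel} N. Blassel, Overdamped limits for Langevin dynamics with position-dependent coefficients via $L^2$-hypocoercivity, arXiv:2602.16924.

\bibitem{CX} S. Cerrai and G. Xi, A Smoluchowski-Kramers approximation for an infinite dimensional system with state-dependent damping, Ann. Probab. 50 (2022), 874--904.

\bibitem{CQ} L. Coutin and Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, Probab. Theory Relat. Fields 122 (2002), 108--140.

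\bibitem{DE} M. Doi and S. F. Edwards, \emph{The Theory of Polymer Dynamics}, Oxford University Press, 1986.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{Freidlin} M. Freidlin, Some remarks on the Smoluchowski-Kramers approximation, J. Stat. Phys. 117 (2004), 617--634.

\bibitem{Hairer} M. Hairer, Renormalisation in the presence of variance blowup, arXiv:2401.10868.

\bibitem{HHV} D. P. Herzog, S. Hottovy and G. Volpe, The small-mass limit for Langevin dynamics with unbounded coefficients and positive friction, J. Stat. Phys. 163 (2016), 659--673.

\bibitem{HMVW} S. Hottovy, A. McDaniel, G. Volpe and J. Wehr, The Smoluchowski-Kramers limit of stochastic differential equations with arbitrary state-dependent friction, Commun. Math. Phys. 336 (2015), 1259--1283.

\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, Commun. Math. Phys. 104 (1986), 1--19.

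\bibitem{Kou} S. C. Kou, Stochastic modeling in nanoscale biophysics: subdiffusion within proteins, Ann. Appl. Stat. 2 (2008), 501--535.

\bibitem{Kupferman} R. Kupferman, Fractional kinetics in Kac-Zwanzig heat bath models, J. Stat. Phys. 114 (2004), 291--326.

\bibitem{LLL} L. Li, J.-G. Liu and J. Lu, Fractional stochastic differential equations satisfying fluctuation-dissipation theorem, J. Stat. Phys. 169 (2017), 316--339.

\bibitem{LW} S. H. Lim and J. Wehr, Homogenization for a class of generalized Langevin equations with an application to thermophoresis, J. Stat. Phys. 174 (2019), 656--691.

\bibitem{LWL} S. H. Lim, J. Wehr and M. Lewenstein, Homogenization for generalized Langevin equations with applications to anomalous diffusion, Ann. Henri Poincar\'e 21 (2020), 1813--1871.

\bibitem{LZ} T. J. Lyons and W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, Ast\'erisque 157--158 (1988), 249--271.

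\bibitem{MW} T. G. Mason and D. A. Weitz, Optical measurements of frequency-dependent linear viscoelastic moduli of complex fluids, Phys. Rev. Lett. 74 (1995), 1250--1253.

\bibitem{Nelson} E. Nelson, \emph{Dynamical Theories of Brownian Motion}, Princeton University Press, 1967.

\bibitem{Nguyen} H. D. Nguyen, The small-mass limit and white-noise limit of an infinite dimensional generalized Langevin equation, J. Stat. Phys. 173 (2018), 411--437.

\bibitem{OP} M. Ottobre and G. A. Pavliotis, Asymptotic analysis for the generalized Langevin equation, Nonlinearity 24 (2011), 1629--1653.

\bibitem{Volpe} G. Volpe, L. Helden, T. Brettschneider, J. Wehr and C. Bechinger, Influence of noise on force measurements, Phys. Rev. Lett. 104 (2010), 170602.

\bibitem{VM} H. Vroylandt and P. Monmarch\'e, Position-dependent memory kernel in generalized Langevin equations: theory and numerical estimation, J. Chem. Phys. 156 (2022), 244105.

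\bibitem{Z} R. Zwanzig, Nonlinear generalized Langevin equations, J. Stat. Phys. 9 (1973), 215--220.

\end{thebibliography}

\end{document}
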